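# Markov Properties of Arbitrary Interventional Families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sadeghi and Soo derive causal graphs from a family of single-variable interventional distributions. Their main theorem asserts that each distribution is Markovian to its intervened graph, provided that cause is transitive and that the distributions satisfy intersection and composition. We prove a Markov theorem that needs none of these three hypotheses and still allows latent variables and causal cycles. The construction has to change, since we show that the original assertion fails for a transitive linear Gaussian model on four variables. We read the definition of direct cause as a fixed-point equation and prove that, in the absence of causal cycles, it has exactly one solution. With cycles it may have two solutions or none, but a canonical Markovian system of graphs still exists. Our graphs agree with the original ones whenever the original hypotheses hold and the original graphs satisfy the pairwise Markov property. For faithful families we also determine exactly which arrows outside causal cycles are compatible with the independencies of the family.

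*MSC:* Primary 62H22; secondary 62A01.

*Keywords:* causal graphs, direct cause, interventional distributions, Markov properties, transitivity.

## 1. Introduction

Causation, as detected by intervention, need not be transitive. Opening a window in a room with a thermostat makes the heater work harder, and forcing the heater to work harder warms the room. Yet opening the window may have no effect on the temperature. Such cancellations are the purpose of a regulated system, and a general theory of intervention should accommodate them.

Sadeghi and Soo [14] proposed a theory whose only primitive object is a family $\mathcal P_{\mathrm{do}}=\{P_{\mathrm{do}(i)}\}_{i\in V}$, with one joint distribution for each intervened variable. They extract a directed graph from the family and add bidirected edges to obtain one graph for each intervention. Their main result [14, Theorem 26] is the global Markov property of $P_{\mathrm{do}(i)}$ with respect to the $i$th graph. It assumes that cause is transitive and that $P_{\mathrm{do}(i)}$ satisfies intersection and composition. Statement numbers, and our comments on the statements, refer to the arXiv version of [14].

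In this paper we remove all three assumptions. A graph with enough edges is Markovian for trivial reasons, so the problem is to do this while edges are still determined by independence tests and directed paths still represent the causal order.

### 1.1. Key results

In [14], $i$ is a direct cause of $k$ if the two are dependent under $P_{\mathrm{do}(i)}$ given the other ancestors of $k$ after the intervention. These ancestors depend on the direct causes, so the definition amounts to an equation $T=\Phi(T)$ for a set of arrows $T$. The procedure of [14] only deletes arrows, and it need not solve the equation. As a result, Theorem 26 of [14] is false as stated; see Example 6.

Our main result is Theorem 8. To **every** interventional family we attach a canonical set of arrows $S$ that generates the causal order, and we show that each $P_{\mathrm{do}(i)}$ is Markovian to the resulting intervened graph. If there are no causal cycles, then $S$ is the unique solution of $T=\Phi(T)$, and it is minimal. Example 10 shows that these last conclusions cannot be extended to cycles.

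Transitivity is replaced by passing to a transitive closure. Intersection and composition are handled by Theorem 2, which shows that they are needed only at separable pairs of nodes. We can therefore treat their failure at a pair as evidence for an edge.

Theorem 12 is the corresponding result for an observational distribution. Theorem 15 concerns the misidentified direct causes of [14, Section 9]. For a faithful family, it gives a necessary and sufficient condition for an arrow outside causal cycles to occur in some graph that represents the family, and it shows that all such arrows can occur together.

### 1.2. Related works

The setting, the test for direct causes and the test for bidirected edges are those of [14]. An earlier derivation of directed acyclic graphs (DAGs) from interventional distributions is [1].

Mazaheri, Zhang and Uhler [9] use the transitive closure of interventional effects to overcome cancellations. They assume an underlying DAG without latent variables, and prune it using multiple concurrent interventions. Bernstein, Saeed, Squires and Uhler [2] construct ancestral graphs from one distribution and a partial order. They also meet the difficulty that the resulting graph can have fewer ancestral relations than the order.

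The equivalence of pairwise and global Markov properties under intersection and composition is proved for mixed graphs in [13, 7], and is stated for graphs with directed cycles in [14]. Weaker hypotheses for undirected and bidirected graphs are studied in [8]. Our proof uses the augmented graphs and the local Markov property of Richardson [11], adapted to the $\sigma$-separation of Forré and Mooij [5].

Zhou, Elahi and Kocaoglu [16] characterize equivalence of acyclic graphs with latent variables under hard interventions, and give a sound learning algorithm. Hou, Park and Li [6] identify a maximal ancestral graph from soft single-variable interventions. Both assume a generating graph, and both use invariances across distributions, which we do not consider. The criterion in Theorem 15 is related to ordered upward-stability [12] and to the ways arrowheads are detected from a single distribution in [15, 4, 10].

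### 1.3. Structure of the manuscript

Section 2 contains the preliminaries, and Section 3 defines the causal order. Section 4 contains the counterexample, the construction and the main theorem. Sections 5 and 6 treat observational distributions and structural causal models (SCMs). Section 7 identifies the possible direct causes, and Section 8 concludes. The results of Section 2 are proved in the Appendix.

## 2. Preliminaries

### 2.1. Structural independence properties of a pair

Let $V$ be finite, and let $P$ be a distribution on $\prod_{v\in V}\mathcal X_v$, with marginals $P^A$. We write unions of node sets by juxtaposition and identify $v$ with $\{v\}$. Conditional independence always satisfies symmetry, decomposition, weak union and contraction. The last three can be summarized as
$$A\perp\!\!\!\perp BD\mid C\iff A\perp\!\!\!\perp B\mid C\ \text{ and }\ A\perp\!\!\!\perp D\mid BC .$$

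We call a pair of distinct nodes $\{j,k\}$ *regular* in $P$ if the following hold for all disjoint $B,C\subseteq V\setminus jk$, and also with $j$ and $k$ exchanged:

- **(R1)** if $j\perp\!\!\!\perp k\mid C$ and $j\perp\!\!\!\perp B\mid C$, then $j\perp\!\!\!\perp kB\mid C$;
- **(R2)** if $j\perp\!\!\!\perp k\mid BC$ and $j\perp\!\!\!\perp B\mid kC$, then $j\perp\!\!\!\perp kB\mid C$.

Otherwise the pair is *singular*. Conditions (R1) and (R2) are instances of composition and intersection, respectively. Thus a distribution with both properties, such as a non-degenerate Gaussian, has no singular pairs.

We say that $j$ and $k$ are *linked given $C$* in $P$ if they are dependent given $C$ or form a singular pair. Under intersection and composition, "linked" simply means "dependent."

### 2.2. Graphs and their properties

Our graphs have *arrows* $j\to k$ and *arcs* $j\leftrightarrow k$, and no loops. Directed cycles are allowed. A graph is *bowless* if no pair is joined by both an arrow and an arc. For a graph $H$, we write $H_A$ for the subgraph induced by $A$, and $H-i$ for $H_{V\setminus i}$. The graph $H_{\bar i}$ is obtained by deleting all edges with an arrowhead at $i$.

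Let $\operatorname{An}(A)$ consist of $A$ and all nodes with a directed path into $A$, and let $\operatorname{an}(A)=\operatorname{An}(A)\setminus A$. A set $U$ is *ancestral* if $\operatorname{An}(U)=U$. By a *component* we mean a strongly connected component.

Let $U$ be ancestral. Its *districts* are the classes of the equivalence relation on $U$ generated by being joined by an arc and by lying in the same component. The *hull* of a district consists of its nodes and their parents. Let $M(U)$ be the undirected graph on $U$ in which two nodes are adjacent if they lie in a common hull. For ancestral sets we have
$$U'\subseteq U\ \Longrightarrow\ M(U')\subseteq M(U).\tag{1}$$
A *split* of $U$ is a partition $(A,B,C)$ of $U$, possibly with empty parts, such that no edge of $M(U)$ joins $A$ to $B$.

### 2.3. Markov properties

An occurrence of an inner node on a walk is a *collider* if both neighboring edges have an arrowhead at it. We call it an *exit* if one of the neighboring edges is an arrow from it to a different component. A walk is *$\sigma$-connecting given $C$* if all its colliders are in $\operatorname{An}(C)$ and none of its exits is in $C$.

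For disjoint $A,B,C$, we write $A\perp_\sigma B\mid C$ if no such walk joins $A$ to $B$. Using paths in place of walks gives the same relation; see [5] and [3, Appendix A]. Adding edges to a graph preserves its connecting walks, and so creates no separations.

A distribution is *Markovian* to $H$ if every $\sigma$-separation is a conditional independence, and *faithful* to $H$ if the converse also holds. A pair of nodes is *separable* if it is $\sigma$-separated given some set. Separable pairs are non-adjacent.

The following is a form of the usual moralization criterion.

**Lemma 1 (Splits).** *For disjoint $A,B,C$, the following are equivalent:*

1. *$A\perp_\sigma B\mid C$;*
2. *$\operatorname{An}(ABC)$ has a split $(A',B',C)$ with $A\subseteq A'$ and $B\subseteq B'$;*
3. *some ancestral set has such a split.*

**Theorem 2 (Pairwise to global under local hypotheses).** *Let $H$ be a graph and $P$ a distribution. Let $W$ be an ancestral set, possibly empty, such that $P^W$ is Markovian to $H_W$. Suppose that every separable pair $\{j,k\}\not\subseteq W$ is regular in $P$ and satisfies*
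$$j\perp\!\!\!\perp k\mid \operatorname{an}(jk).\tag{PMP}$$
*Then $P$ is Markovian to $H$.*

Taking $W=\emptyset$ recovers [14, Theorem 2]. Our proof does not use that result.

## 3. Interventional families and the causal order

An *interventional family* is any family $\{P_i\}_{i\in V}$ of distributions on $\prod_v\mathcal X_v$. Here $P_i$ abbreviates $P_{\mathrm{do}(i)}$, and $\perp\!\!\!\perp_i$ denotes independence in $P_i$. Following [14], $i$ is a *cause* of $k\ne i$ if $i$ and $k$ are dependent in $P_i$. We call the family *classical* if cause is transitive on distinct nodes and every $P_i$ satisfies intersection and composition.

Without composition, $i$ may affect a set of variables while affecting no single member of it. We therefore write $i\rightsquigarrow k$, for $k\neq i$, if
$$i\perp\!\!\!\perp_i B\quad\text{and}\quad i\not\perp\!\!\!\perp_i kB\qquad\text{for some }B\subseteq V\setminus ik .$$
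Taking $B=\emptyset$ shows that this holds when $i$ is a cause of $k$. Under composition the two relations coincide.

The *causal order* $\preceq$ is the reflexive and transitive closure of $\rightsquigarrow$. It is a preorder, and it partially orders its equivalence classes. We refer to these simply as *classes*, and a class with more than one node is a *causal cycle*. Put
$$R=\{i\to k:\ i\ne k,\ i\preceq k\},\qquad N_i=\{k:\ i\not\preceq k\}.$$

**Lemma 3.** *In every interventional family, $i\perp\!\!\!\perp_i N_i$ for all $i$.*

*Proof.* Start from $B=\emptyset$ and add the nodes of $N_i$ one at a time. Independence from $i$ is never lost, since $i\rightsquigarrow k$ fails for each $k\in N_i$. ∎

**Remark 4.** In a graph with no arrowhead at $i$, every collider-free walk starting at $i$ is directed. Hence $i$ is $\sigma$-separated from $k$ given $\emptyset$ exactly when $k$ is not a descendant of $i$. It follows that, under composition, $\preceq$ is the smallest possible order: if $G$ is any graph such that each $P_i$ is Markovian to $G_{\bar i}$, then $i\preceq k$ implies $i\in\operatorname{An}_G(k)$. ◊

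## 4. Causal graphs and intervened Markov properties

### 4.1. The equation for direct causes

A *structure* is a subset $T\subseteq R$, regarded as a graph on $V$. It *generates the causal order* if $i\preceq k$ implies $i\in\operatorname{An}_T(k)$; the converse implication is automatic. For $K\subseteq V$, let $T^K$ be the set of arrows of $T$ with tail in $K$. Define
$$\Phi(T)=\{\,i\to k\in R:\ i\text{ and }k\text{ are linked in }P_i\text{ given }\operatorname{an}_{T-i}(k)\,\}.$$

The *intervened graph* $G_i(T)$ consists of $T_{\bar i}$ together with an arc $j\leftrightarrow k$ for each pair $j,k\ne i$ that is non-adjacent in $T$ and linked in $P_i$ given $\operatorname{an}_{T_{\bar i}}(jk)$. This graph is bowless and has no arrowhead at $i$. For classical families, these are the tests used in [14].

**Proposition 5.** *Let $T$ be a structure and $i$ a node with $\Phi(T)^{\{i\}}\subseteq T$. Then $P_i$ is Markovian to $G_i(T)$, and every $k$ with $i\rightsquigarrow k$ is a descendant of $i$ in $T$. In particular, if $\Phi(T)\subseteq T$, then $T$ generates the causal order.*

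*Proof.* Let $H=G_i(T)$. By the definition of the arcs, every non-adjacent pair that avoids $i$ is regular in $P_i$ and satisfies (PMP). The same holds for a non-adjacent pair $\{i,k\}$ with $k\notin N_i$. Indeed, $i\to k$ is then in $R$ but not in $T$, hence not in $\Phi(T)$, and $\operatorname{an}_H(ik)=\operatorname{an}_{T-i}(k)$.

Since $T\subseteq R$, the set $N_i$ is ancestral in $H$. Theorem 2, applied to $H_{N_i}$ with $W=\emptyset$, shows that the marginal of $P_i$ on $N_i$ is Markovian to $H_{N_i}$.

Now let $W=N_i\cup\{i\}$. This set is ancestral, and $i$ is isolated in $H_W$. Removing $i$ from a separation statement of $H_W$ leaves a separation statement of $H_{N_i}$, which is an independence. By Lemma 3, $i$ can be put back in any of the three positions. So $P_i^W$ is Markovian to $H_W$. A second application of Theorem 2 shows that $P_i$ is Markovian to $H$.

Finally, let $i\rightsquigarrow k$, with witness $B$, and suppose that $k$ is not a descendant of $i$. Then $\{i,k\}$ is regular by the first paragraph, and $i\perp\!\!\!\perp_i k$ by Remark 4. Since $i\perp\!\!\!\perp_i B$, (R1) gives $i\perp\!\!\!\perp_i kB$, a contradiction. ∎

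### 4.2. Deleting arrows is not enough

Let $T_0=R$ and $T_{n+1}=T_n\cap\Phi(T_n)$. We call the limit $S^\circ$ the *pruned structure*. It satisfies $S^\circ\subseteq\Phi(S^\circ)$.

For a classical family, $\operatorname{an}_{R-i}(k)$ is the set of causes of $k$ other than $i$. The iteration is then exactly that of [14, Section 4.1], and $G_i(S^\circ)$ is the intervened graph of [14]. Proposition 17 of [14] asserts the reverse inclusion $\Phi(S^\circ)\subseteq S^\circ$. However, the independence that caused an arrow to be deleted may fail once the conditioning set has shrunk.

**Example 6 (A counterexample to Theorem 26 of [14]).** Consider the SCM
$$X_1=\epsilon_1,\quad X_2=X_1+\epsilon_2,\quad X_3=X_2+\epsilon_3,\quad X_4=X_3+\tfrac13X_2+\epsilon_4 .$$
The noises are jointly Gaussian with mean zero and unit variances. Their only non-zero covariances are $\operatorname{cov}(\epsilon_1,\epsilon_3)=\frac12$ and $\operatorname{cov}(\epsilon_1,\epsilon_4)=-\frac12$, so the covariance matrix is positive definite. Let $P_i$ be obtained by replacing $X_i$ with an independent standard Gaussian. Each $P_i$ is a non-degenerate Gaussian, and $i$ is a cause of $k$ exactly when $i<k$. Thus the family is classical.

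We have $1\perp\!\!\!\perp_1 3\mid 2$ and $1\perp\!\!\!\perp_1 4\mid\{2,3\}$. Moreover, $\mathbb E[\epsilon_4\mid\epsilon_1,\epsilon_3]=-\frac23\epsilon_1+\frac13\epsilon_3$, so under $P_2$,
$$\mathbb E[X_4\mid X_1,X_2,X_3]=\tfrac43X_3-\tfrac23X_1,\qquad \mathbb E[X_4\mid X_2,X_3]=X_3+\tfrac13X_2 .\tag{2}$$
The first identity gives $2\perp\!\!\!\perp_2 4\mid\{1,3\}$. Hence the first round of pruning deletes $1\to3$, $1\to4$ and $2\to4$. Each arrow $i\to i+1$ survives, since under $P_i$ the coefficient of $X_i$ in the regression of $X_{i+1}$ on $X_i$ and any earlier variables is one.

So $S^\circ$ is the chain $1\to2\to3\to4$. In $G_2(S^\circ)$, the set $\{2,3,4\}$ is ancestral and induces the chain $2\to3\to4$, whence $2\perp_\sigma4\mid3$. By the second identity in (2), $2\not\perp\!\!\!\perp_2 4\mid3$. Therefore $P_2$ is not Markovian to $G_2(S^\circ)$. ◊

### 4.3. The causal structure

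We determine the arrows according to their tails, beginning with the earliest classes. Let $K$ be a class, and suppose that sets $E_L\subseteq R^L$ have been defined for all classes $L\prec K$. For $E\subseteq R^K$, put
$$T_K(E)=E\ \cup\bigcup_{L\prec K}E_L\ \cup\bigcup_{L\not\preceq K}R^L,\qquad \Phi_K(E)=\Phi(T_K(E))^K .$$
Define $E_K$ as follows.

1. Start with $E=\Phi_K\big((S^\circ)^K\big)$.
2. Replace $E$ by $E\cup\Phi_K(E)$ until it no longer changes, and call the result $E_K$.

The procedure stops because $E$ only grows, and at the end
$$\Phi_K(E_K)\subseteq E_K.\tag{3}$$
If $K=\{i\}$, then $T_K(E)-i$ does not depend on $E$. Hence
$$E_{\{i\}}=\Phi_{\{i\}}(E)\qquad\text{for every }E\subseteq R^{\{i\}}.\tag{4}$$

The *causal structure* of the family is $S=\bigcup_KE_K$, and we write $G_i=G_i(S)$. The construction uses only the independence statements of the family and involves no choices, so it commutes with relabeling the nodes.

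The next lemma explains why the arrows out of $K$ can be fixed before the later ones are known.

**Lemma 7.** *Let $T$ be a structure that generates the causal order, and let $K$ be a class with $T^L=E_L$ for all $L\prec K$. Then $\Phi(T)^K=\Phi_K(T^K)$.*

*Proof.* Let $T'=T_K(T^K)$ and $i\in K$. We have $T\subseteq T'$, and every arrow $u\to w$ in $T'\setminus T$ satisfies $u\preceq w$ and $u\not\preceq i$. There is a directed path from $u$ to $w$ in $T$, and it avoids $i$ because $u\not\preceq i$. Hence $T-i$ and $T'-i$ have the same ancestor relation, and the tests for arrows out of $i$ coincide. ∎

### 4.4. The Markov property with respect to the intervened graphs

**Theorem 8 (Every interventional family is Markovian to its intervened graphs).** *Let $\{P_i\}_{i\in V}$ be any interventional family, with causal structure $S$.*

1. *For every $i$, the distribution $P_i$ is Markovian to the bowless graph $G_i$. Moreover, $\Phi(S)\subseteq S$, and $i\in\operatorname{An}_S(k)$ if and only if $i\preceq k$.*
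2. *If $i$ lies in no causal cycle, then $S^{\{i\}}=\Phi(S)^{\{i\}}$.*
3. *If there are no causal cycles, then $S$ is the unique solution of $T=\Phi(T)$, and no proper subset $T$ of $S$ satisfies $\Phi(T)\subseteq T$.*
4. *If $\Phi(S^\circ)\subseteq S^\circ$, then $S=S^\circ$. In particular, if the family is classical and each $P_i$ satisfies (PMP) for the non-adjacent pairs of its intervened graph in [14], then that graph is $G_i$.*

*Proof.* (1) We first show that $S$ generates the causal order, by induction from the latest classes downward. Let $i\in K$ and $i\preceq k$, and put $T=T_K(E_K)$. Suppose that $i\preceq u\rightsquigarrow w$. If $u\in K$, then $w$ is a descendant of $u$ in $T$, by (3) and Proposition 5. If $u$ is in a later class, then $u\to w$ is itself in $T$.

Following a $\rightsquigarrow$-chain from $i$ to $k$, we obtain a directed walk from $i$ to $k$ in $T$. Its arrows with tail in $K$ belong to $S$. Its other arrows have tails in later classes, and by the induction hypothesis they can be replaced by directed paths in $S$. Thus $i\in\operatorname{An}_S(k)$.

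Lemma 7 now applies to $S$. For every class $K$ it gives
$$\Phi(S)^K=\Phi_K(E_K)\subseteq E_K=S^K.\tag{5}$$
So $\Phi(S)\subseteq S$, and the Markov property follows from Proposition 5.

(2) By (4), the inclusion in (5) is an equality when $K=\{i\}$.

(3) By part (2), $S=\Phi(S)$. Suppose that either $T=\Phi(T)$ or $\Phi(T)\subseteq T\subseteq S$. In both cases $T$ generates the causal order, by Proposition 5. We show that $T^K=E_K$ by induction from the earliest classes upward. If this holds for all $L\prec K$, then Lemma 7 and (4) give $\Phi(T)^K=E_K$. In the first case this says that $T^K=E_K$. In the second case, $E_K\subseteq T^K\subseteq S^K=E_K$. Hence $T=S$.

(4) Here $S^\circ=\Phi(S^\circ)$, so $S^\circ$ generates the causal order. If $E_L=(S^\circ)^L$ for all $L\prec K$, then Lemma 7 gives $\Phi_K((S^\circ)^K)=(S^\circ)^K$, and the procedure returns $E_K=(S^\circ)^K$. By induction, $S=S^\circ$. For a classical family, (PMP) for the non-adjacent pairs $\{i,k\}$ of $G_i(S^\circ)$, for all $i$, implies $\Phi(S^\circ)\subseteq S^\circ$. ∎

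In Example 6, the arrows $1\to2$, $2\to3$, $2\to4$, $3\to4$ of the SCM solve $T=\Phi(T)$. By part (3), they form the causal structure.

We say that the family is *faithful to a graph $G$* if each $P_i$ is faithful to $G_{\bar i}$. For such families the equation has a solution even when there are cycles.

**Proposition 9 (Faithful families).** *Suppose that the family is faithful to $G$, and let $T_G$ be the set of arrows of $G$. Then the family is classical, $i\preceq k$ if and only if $i\in\operatorname{An}_G(k)$, and $T_G\subseteq S=S^\circ=\Phi(S)$.*

*Proof.* The relation $\perp_\sigma$ satisfies composition by its definition. It satisfies intersection because, by Lemma 1, the three statements involved are separations in one and the same undirected graph. By Remark 4, the causes of a node are its ancestors in $G$. This proves the first two claims.

Let $T_G\subseteq T\subseteq R$. The set $U=\{i\}\cup\operatorname{An}_{T-i}(k)$ is ancestral in $G_{\bar i}$. By Lemma 1, an arrow $i\to k$ of $R$ is in $\Phi(T)$ exactly when $i$ and $k$ are adjacent in $M(U)$, computed in $G_{\bar i}$. Hence $T_G\subseteq\Phi(T)$, and by (1), $\Phi$ is monotone on such structures. The iterates $\Phi^n(R)$ therefore decrease and coincide with the $T_n$. Their limit $S^\circ$ is a fixed point containing $T_G$, and Theorem 8(4) applies. ∎

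The next two examples show the limits of Theorem 8.

**Example 10 (Causal cycles).** Let $V=\{1,2,3\}$, and let $\epsilon_1,\epsilon_2,\epsilon_3$ be independent standard Gaussians. Let $P_3$ be their joint law, and define $P_2$ by $X_2=\epsilon_2$, $X_1=X_2+\epsilon_1$, $X_3=X_1+\epsilon_3$. For both choices of $P_1$ below, $R=\{1\to2,\,2\to1,\,1\to3,\,2\to3\}$. The first two arrows are in every $\Phi(T)$, and $2\to3\in\Phi(T)$ if and only if $1\to3\notin T$.

(a) Define $P_1$ by $X_1=\epsilon_1$, $X_3=\epsilon_3$, $X_2=X_1+X_3+\epsilon_2$. Then $1\to3\in\Phi(T)$ if and only if $2\to3\in T$. The equation $T=\Phi(T)$ has no solution.

(b) Define $P_1$ by exchanging $1$ and $2$ in $P_2$. Then $1\to3\in\Phi(T)$ if and only if $2\to3\notin T$. There are two solutions, and the symmetry of the family exchanges them. The only symmetric structure with $\Phi(T)\subseteq T$ is $R$. So no rule that commutes with relabeling can always return a minimal structure with this property.

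The family in (b) is classical, and pruning deletes both arrows into $3$. It is thus a second counterexample to [14, Theorem 26]. ◊

**Example 11 (Singular pairs).** Let $V=\{0,1,2,3\}$, with binary variables, and let $P_1,P_2,P_3$ be uniform. Under $P_0$, let $X_0,X_1,X_2$ be independent fair bits and $X_3=X_1+X_2 \bmod 2$. Then $S=\emptyset$, and all pairs are marginally independent. Testing for dependence alone would produce the edgeless graph, to which $P_0$ is not Markovian. Our graph $G_0$ has arcs at the three singular pairs in $\{1,2,3\}$. Some arc among these nodes is needed, so by symmetry any rule that commutes with relabeling must place all three. ◊

## 5. Observable interventional families

As in [14], the intervened graphs can be combined in two ways. Let $G^\cup$ be $S$ together with all arcs that occur in some $G_i$. Since $G_i\subseteq(G^\cup)_{\bar i}$, Theorem 8 shows that every $P_i$ is Markovian to $(G^\cup)_{\bar i}$.

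Let $G^\cap$ be $S$ together with an arc for each non-adjacent pair $j,k$ that is joined in $G_i$ for every $i\ne j,k$. The next result is the analogue of [14, Theorem 28] without transitivity. Condition (6) is Axiom 2(a) of [14], written for the structure $S$.

**Theorem 12 (Markov property of the underlying distribution).** *Let $\{P_i\}$ be any interventional family and $P$ a distribution. Suppose that every separable pair $\{j,k\}$ of $G^\cap$ is regular in $P$ and satisfies, for all $i\ne j,k$,*
$$j\perp\!\!\!\perp_i k\mid\operatorname{an}_{G_i}(jk)\ \Longrightarrow\ j\perp\!\!\!\perp_P k\mid\operatorname{an}_S(jk).\tag{6}$$
*Then $P$ is Markovian to $G^\cap$.*

*Proof.* A separable pair is non-adjacent in $G^\cap$, so its arc is missing from $G_i$ for some $i\ne j,k$. The left side of (6) holds for that $i$, and the right side is (PMP) for $G^\cap$. Apply Theorem 2 with $W=\emptyset$. ∎

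## 6. Specialization to structural causal models

The recovery of SCM graphs in [14, Section 8] assumes the edge-cause condition, under which every parent is a cause. The uniqueness in Theorem 8 allows us to recover the arrows in spite of cancellations.

**Proposition 13 (Linear Gaussian models).** *Let $T$ be an acyclic set of arrows, and let $X_k=\sum_{j\to k\in T}\beta_{kj}X_j+\epsilon_k$ with all these coefficients non-zero. Suppose that $\epsilon$ is a non-degenerate Gaussian vector, and that $\operatorname{cov}(\epsilon_j,\epsilon_k)=0$ whenever $j\in\operatorname{an}_T(k)$. Let $P_i$ be obtained by replacing $X_i$ with an independent standard Gaussian. Then $S=T$.*

*Proof.* There are no singular pairs, and every cause is an ancestor in $T$. If an arrow is the only directed path between its endpoints, then its tail is a cause of its head. Such arrows generate the ancestor relation of $T$. Hence $\preceq$ is that relation, and there are no causal cycles.

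Let $i\in\operatorname{an}_T(k)$ and $A=\{i\}\cup\operatorname{an}_{T-i}(k)$. The set $A$ contains the parents of $k$ and is contained in $\operatorname{an}_T(k)$. Under $P_i$, the noise $\epsilon_k$ is therefore independent of $X_A$. So the coefficient of $X_i$ in the regression of $X_k$ on $X_A$ is $\beta_{ki}$ if $i\to k\in T$, and zero otherwise. Thus $\Phi(T)=T$, and Theorem 8(3) gives $S=T$. ∎

For instance, let $X_1=\epsilon_1$, $X_2=X_1+\epsilon_2$ and $X_3=X_2-X_1+\epsilon_3$, with independent noises. This is a model of the thermostat in the introduction. The arrow $1\to3$ is recovered although $1$ is not a cause of $3$.

## 7. Identifying the possible direct causes

Suppose that the family is faithful to a graph $G$, which may have bows, cycles and inseparable non-adjacent pairs. The inclusion $T_G\subseteq S$ in Proposition 9 can be strict. This is the misidentification discussed in [14, Section 9]. We now use all members of the family to decide which arrows are possible.

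We say that a distribution *tolerates* the arrow $k\to m$ if the following hold:

- **(T1)** $k\not\perp\!\!\!\perp m\mid C$ for every $C\subseteq V\setminus km$;
- **(T2)** whenever $A\perp\!\!\!\perp B\mid C$ with $m\in ABC$ and $k\notin ABC$, we have $kA\perp\!\!\!\perp B\mid C$ or $A\perp\!\!\!\perp kB\mid C$.

**Lemma 14.** *Let $P$ be faithful to $H$.*

1. *$P$ tolerates every arrow of $H$.*
2. *If $P$ tolerates $k\to m$ and $m\notin\operatorname{An}_H(k)$, then $P$ is faithful to the graph $H'$ obtained by adding $k\to m$ to $H$.*

*Proof.* (1) Let $k\to m$ be in $H$. Adjacent nodes are inseparable, which gives (T1). In (T2) we have $k\in\operatorname{An}(ABC)\setminus C$, so $k$ lies in $A'$ or $B'$ for the split given by Lemma 1. The same lemma then gives the conclusion.

(2) Every separation of $H'$ is a separation of $H$. Conversely, let $A\perp_\sigma B\mid C$ in $H$, and extend this to a split of $U=\operatorname{An}_H(ABC)$. Since $m\notin\operatorname{An}_H(k)$, the graphs $H$ and $H'$ have the same components. If $m\notin U$, then $U$ is ancestral in $H'$ with the same hulls, and Lemma 1 gives the separation in $H'$.

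Let $m\in U$. If $k\notin U$, use (T2) to add $k$ to one side of the split. In either case, Lemma 1 provides a split $(A',B',C)$ of $U'=\operatorname{An}_H(kU)$ in $H$, with $A\subseteq A'$ and $B\subseteq B'$. The set $U'$ is ancestral in $H'$ and has the same districts there. Only the hull $F$ of the district of $m$ can change, and only by acquiring $k$. It therefore suffices to show that $k\in F$ already in $H$.

Let $U_0=\operatorname{An}_H(km)$. By (T1) and Lemma 1, $k$ and $m$ lie in a common hull of $U_0$. A child of $m$ in $U_0$ cannot be in $\operatorname{An}_H(k)$, so it is an ancestor of $m$ and lies in the component of $m$. Hence the only hull of $U_0$ that contains $m$ is that of its own district. This hull contains $k$, and it is contained in $F$ because $U_0\subseteq U'$. ∎

Let $S^*$ be the set of arrows $k\to m$, with $m\not\preceq k$, that are tolerated by $P_i$ for every $i\ne m$. This set is defined by the family alone.

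**Theorem 15 (Possible direct causes).** *Suppose that the family is faithful to $G$. Then it is faithful to $G\cup S^*$. An arrow $k\to m$ with $m\not\preceq k$ occurs in some graph to which the family is faithful if and only if it belongs to $S^*$. In particular, if there are no causal cycles, then $S^*$ is the greatest arrow set among these graphs.*

*Proof.* Suppose that the family is faithful to a graph $G'$ containing $k\to m$. This arrow lies in $G'_{\bar i}$ for every $i\ne m$, so these $P_i$ tolerate it by Lemma 14(1).

Conversely, let $k\to m\in S^*$. By Proposition 9, $m\notin\operatorname{An}_G(k)$. Lemma 14(2) applies to $P_i$ and $G_{\bar i}$ for every $i\ne m$, while $G_{\bar m}$ is unaffected by the new arrow. So the family is faithful to $G$ with $k\to m$ added. Since $S^*$ does not depend on $G$, we may repeat this step until all of $S^*$ has been added.

If there are no causal cycles, then by Proposition 9 every arrow $k\to m$ of a graph to which the family is faithful has $m\not\preceq k$. This gives the last claim. ∎

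**Example 16.** Suppose that the family is faithful to the graph with arrows $a\to k\to j\to h\to m$ and arcs $j\leftrightarrow m$ and $k\leftrightarrow m$. The pair $k,m$ satisfies (T1) in every $P_i$ with $i\ne m$. For $i\ne k$ this is due to the arc between them, and for $i=k$ it is due to the path $k\to j\leftrightarrow m$. So both $S$ and the adjusted definition in [14, Section 9] declare $k$ a direct cause of $m$.

However, $a\perp\!\!\!\perp_h m$, whereas $ak\not\perp\!\!\!\perp_h m$ and $a\not\perp\!\!\!\perp_h km$. Thus (T2) fails in $P_h$, and the arrow $k\to m$ is correctly excluded from $S^*$. ◊

## 8. Summary and discussion

Transitivity, intersection and composition are not needed in order to derive Markovian causal graphs from single interventions. The essential requirement is that a missing arrow be tested against the ancestors in the final graph. In the absence of causal cycles, exactly one structure agrees with all of its own tests, and it can be computed in one pass along the causal order.

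The results have three limitations. On a causal cycle, $S$ may contain arrows that are not in $\Phi(S)$; Example 10 shows that this cannot be avoided in general. Joining singular pairs is necessary in Example 11, but we do not claim that it always yields a sparsest Markovian graph. Finally, Theorem 15 does not treat arrows within a causal cycle. Adding such an arrow can merge components of an intervened graph, and we leave this case open.

## Appendix: Pairwise Markov properties under local hypotheses

*Proof of Lemma 1.* Clearly (2) implies (3).

(3)⇒(1). Let $(A',B',C)$ be a split of an ancestral set $U$, and suppose that a $\sigma$-connecting walk given $C$ joins $A$ to $B$. Each node of a walk is an endpoint, a collider, or an ancestor of one of these. So the walk lies in $U$.

Cut the walk at its exits, which are outside $C$. In each piece, an edge between two inner nodes is an arc or an arrow within a component. Hence the inner nodes of the piece lie in one district, and each end of the piece belongs to that district or is a parent of it. The ends of a piece consisting of one edge also lie in a common hull. We obtain a walk in $M(U)$ from $A'$ to $B'$ that avoids $C$, which is impossible.

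(1)⇒(2). Let $U=\operatorname{An}(ABC)$, and suppose that it has no such split. Then some path in $M(U)$ joins $A$ to $B$ and avoids $C$. Any two nodes of a hull are joined by a walk without exits, which enters the district, moves along arcs and along arrows within components, and leaves it. Concatenating these walks gives a walk in $U$ from $A$ to $B$ with no exit in $C$.

Among all such walks, choose one with the fewest colliders outside $\operatorname{An}(C)$. Suppose that $c$ is such a collider. Since $c\in U$, there is a directed path, possibly trivial, from $c$ to $A$ or to $B$, and it avoids $C$. Use this path in place of the part of the walk between $c$ and the corresponding end. This removes the collider $c$, and creates neither a collider nor an exit in $C$, contradicting minimality. So the chosen walk is $\sigma$-connecting, and (1) fails. ∎

**Lemma 17.** *Let $A,B,C$ be disjoint, and suppose that $\{a,b\}$ is regular for all $a\in A$ and $b\in B$. Then each of the following implies $A\perp\!\!\!\perp B\mid C$:*

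1. *$a\perp\!\!\!\perp b\mid C$ for all $a\in A$ and $b\in B$;*
2. *$a\perp\!\!\!\perp b\mid ABC\setminus ab$ for all $a\in A$ and $b\in B$.*

*Proof.* We use induction on $|A|+|B|$. There is nothing to prove if one of $A,B$ is empty or if both are singletons. By symmetry, assume $|B|\ge2$. Choose $a\in A$ and $b\in B$, and put $A'=A\setminus a$ and $B'=B\setminus b$.

(1) By induction, $A\perp\!\!\!\perp b\mid C$, $A\perp\!\!\!\perp B'\mid C$ and $A'\perp\!\!\!\perp B\mid C$. Weak union and (R1), applied to the first two statements, give $a\perp\!\!\!\perp B\mid A'C$. Contraction with the third completes the proof.

(2) By induction, $A\perp\!\!\!\perp b\mid B'C$, $A\perp\!\!\!\perp B'\mid bC$ and $A'\perp\!\!\!\perp B\mid aC$. Decomposition and (R2), applied to the first two statements, give $a\perp\!\!\!\perp B\mid C$. Contraction with the third completes the proof. ∎

A component $K$ of an ancestral set $U$ is *terminal* if it has no child in $U\setminus K$. Then $U\setminus K$ is ancestral, and the only hull of $U$ that meets $K$ is the hull of its own district. In particular, no edge of $M(U)$ joins terminal components in different districts. Every node of $U$ lies in $\operatorname{An}(K)$ for some terminal component $K$.

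*Proof of Theorem 2.* By Lemma 1 and decomposition, it suffices to show that $A\perp\!\!\!\perp B\mid C$ for every split $(A,B,C)$ of every ancestral set $U$. We use induction on $|U|$. For $U\subseteq W$, the claim holds by assumption.

Let $U\not\subseteq W$. By (1), the induction hypothesis gives the following.

> **(IH)** If $L$ is a terminal component of $U$, and $A,B\subseteq U\setminus L$ are disjoint and not joined by an edge of $M(U)$, then $A\perp\!\!\!\perp B\mid U\setminus LAB$.

Since $W$ is ancestral, $U$ has a terminal component $K$ disjoint from $W$. Let $F$ be the hull of its district, and let $Q=U\setminus F$. No edge of $M(U)$ joins $K$ to $Q$. Hence every pair $\{k,q\}$ with $k\in K$ and $q\in Q$ is separable and is not contained in $W$. All these pairs are therefore regular and satisfy (PMP).

*Step 1. If $L\subseteq Q$ is a terminal component of $U$, then $K\perp\!\!\!\perp L\mid U\setminus KL$.*

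If $U=\operatorname{An}(KL)$, then $\operatorname{an}(k\ell)=U\setminus k\ell$ for all $k\in K$ and $\ell\in L$. The claim follows from (PMP) and Lemma 17(2).

Otherwise there is a third terminal component $L'$. Put $Z=U\setminus KLL'$. By (IH), $K\perp\!\!\!\perp L\mid Z$. The district of $L'$ differs from that of $K$ or from that of $L$, so (IH) also gives $K\perp\!\!\!\perp L'\mid Z$ or $L\perp\!\!\!\perp L'\mid Z$. For $k\in K$ and $\ell\in L$, condition (R1) at the pair $\{k,\ell\}$ then gives $k\perp\!\!\!\perp\ell L'\mid Z$ or $\ell\perp\!\!\!\perp kL'\mid Z$. In either case $k\perp\!\!\!\perp\ell\mid L'Z$, and Lemma 17(1) proves the claim.

*Step 2. If $q\in Q$, then $K\perp\!\!\!\perp q\mid U\setminus Kq$.*

If $U=\operatorname{An}(Kq)$, we again use (PMP) and Lemma 17(2). Otherwise there is a terminal component $L\ne K$ with $q\notin L$. Put $Z=U\setminus KLq$. By (IH), $K\perp\!\!\!\perp q\mid Z$.

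If $L$ and $K$ are in different districts, then $L\subseteq Q$, and Step 1 gives $K\perp\!\!\!\perp L\mid qZ$. Contraction and weak union yield $K\perp\!\!\!\perp q\mid LZ$.

If $L$ and $K$ are in the same district, then $q$ is not adjacent to $L$ in $M(U)$, and (IH) gives $q\perp\!\!\!\perp L\mid Z$. For each $k\in K$, (R1) gives $q\perp\!\!\!\perp kL\mid Z$, and hence $q\perp\!\!\!\perp k\mid LZ$. Lemma 17(1) proves the claim.

*Step 3. Conclusion.*

By Step 2, weak union and Lemma 17(2), we have the local Markov property
$$K\perp\!\!\!\perp Q\mid F\setminus K.\tag{7}$$
Let $(A,B,C)$ be a split of $U$. The set $F$ is complete in $M(U)$, so it cannot meet both $A$ and $B$. By symmetry, assume $B\subseteq Q$. Then (7) and weak union give $B\perp\!\!\!\perp K\mid U\setminus KB$, while (IH) gives $B\perp\!\!\!\perp A\setminus K\mid C\setminus K$. By contraction, $B\perp\!\!\!\perp A\cup K\mid C\setminus K$. Weak union now yields $B\perp\!\!\!\perp A\mid C$. ∎
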